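# Which memoryless channels have matched metrics at every block length?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qureshi proved that every block extension of the binary asymmetric channel has a metric for which nearest neighbor decoding equals maximum likelihood decoding. We determine all channels with this property, over every finite alphabet: they are those satisfying Kolmogorov's cycle condition. For positive channels, block length three decides all block lengths, and block length two does not. When the condition fails, we give a single-letter formula for the worst-case log-likelihood loss per symbol of the best metric. For the binary asymmetric channel, we determine up to a constant factor how far a matched metric can depart from the natural ordering of pairs of words, over a specified range of distances. The departure is bounded in the block length exactly when the channel's log-likelihood slope is rational or a Brjuno number.

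## 1. Definitions and previous results

Let $A$ be an alphabet of size $m$, and let $W(a|b)$ be the probability of receiving $a\in A$ when $b\in A$ is sent. As in [FW, Q], all channels are *reasonable*: $W(a|a)>W(a|b)$ for $b\ne a$. For words $x,y\in A^n$ put
$$W^n(x|y)=\prod_i W(x_i|y_i),\qquad c(x,y)=\log\frac{W^n(x|x)}{W^n(x|y)}\in[0,\infty].$$
The *cost* $c$ is additive over coordinates and vanishes only when $x=y$. Maximum likelihood decoding minimizes $c(x,\cdot)$ over the code.

A metric $d$ on $A^n$, not necessarily additive, is:

- *weakly matched* to $W^n$ if $c(x,y)<c(x,z)$ implies $d(x,y)<d(x,z)$;
- *matched* if, in addition, $c(x,y)=c(x,z)<\infty$ implies $d(x,y)=d(x,z)$;
- *strongly matched* if the last implication also holds for infinite costs.

These are, respectively, Massey's notion as used in [P], condition (2) of [FW], and the definition in [Q]. The last two agree when $W$ is *positive*, meaning that all its entries are positive.

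**Previous results.** Séguin [S] characterized the channels with additive matched metrics at all lengths, and asked what happens without additivity (see the account in [Q]). The best results I know for all lengths without additivity are the following.

- Firer and Walker [FW] treated the Z-channel and channels with a symmetric transition matrix.
- Poplawski [P] obtained weakly matched metrics for the binary asymmetric channel (BAC). Qureshi [Q] obtained matched ones.
- Cotardo and Ravagnani [CR] introduced an explicit symmetric discrepancy for the BAC. Their results, with Lemma 5 below, immediately give one explicit matched metric.
- In the language of ranking systems, [DGL] remarks that random walks on weighted graphs have rankings realizable by a metric. This is the easy direction of Theorem 1(b).

For a single given matrix, metrizability is an acyclicity condition on pairs of points [Q, BD]; see also [DF]. Applied to $W^n$, this is a separate test of exponential size for each $n$.

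## 2. New results

A *cycle* $\Gamma=(a_0,\dots,a_{\ell-1})$ is a sequence of $\ell\ge1$ distinct letters, indexed modulo $\ell$. Put
$$F(\Gamma)=\sum_i c(a_i,a_{i+1}),\qquad \bar F(\Gamma)=\sum_i c(a_{i+1},a_i).$$
Call $W$ *balanced* if $F=\bar F$ on every cycle. This is Kolmogorov's condition [K]:
$$\prod_i W(a_i|a_{i+1})=\prod_i W(a_{i+1}|a_i).$$
Call $W$ *reversible* if $W(a|b)\pi(b)=W(b|a)\pi(a)$ for all $a,b$, for some strictly positive probability vector $\pi$.

We say that $W$ has *symmetric support* if $W(a|b)>0\iff W(b|a)>0$. Its *support graph* then joins distinct $a,b$ with $W(a|b)>0$. For a graph $G$ that is not a forest, let $g(G)$ be the least $\ell$ such that the oriented cycles of length at most $\ell$ span the real cycle space of $G$.

**Theorem 1 (classification).**

**(a)** The following are equivalent:

1. $W^n$ has a matched metric for every $n$.
2. $W^n$ has a weakly matched metric for some $n\ge m$.
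3. $W$ is balanced.

**(b)** $W^n$ has a strongly matched metric for every $n$ if and only if $W$ is reversible.

**(c)** Let $G$ be a graph on $A$ that is not a forest, and let $g=g(G)$. If $W$ has support graph $G$ and $W^n$ has a weakly matched metric for some $n\ge g$, then $W$ is reversible. This is sharp for every $G$: there is a $W$ with support graph $G$ such that $W^{g-1}$ has a strongly matched metric and $W^g$ has no weakly matched metric.

Every binary channel is balanced, so (a) contains the theorems of Qureshi and Firer–Walker. It answers Séguin's question for sequences of arbitrary metrics.

For $m\ge3$, the complete graph has $g=3$. For example, a positive ternary channel has a matched metric at a given length $n\ge3$ exactly when
$$W(0|1)W(1|2)W(2|0)=W(1|0)W(2|1)W(0|2).$$
The $m$-cycle has $g=m$, so the bound $n\ge m$ in (a) cannot be lowered.

To measure the failure of matching, define
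$$\Delta(d)=\max\{c(x,y)-c(x,z):\ d(x,y)\le d(x,z),\ c(x,z)<\infty\}.$$
This is the largest log-likelihood that a nearest neighbor decoder can forfeit, over all codes and received words. It is zero exactly when $d$ is weakly matched. Let $\Delta_n$ be its minimum over all metrics on $A^n$, and put
$$\alpha=\max_{\Gamma:\,F(\Gamma)<\infty}\frac{\bar F(\Gamma)-F(\Gamma)}{|\Gamma|}\in[0,\infty].$$
Considering both orientations of each cycle shows that $\alpha=0$ exactly when $W$ is balanced.

**Theorem 2 (the loss of the best metric).**

**(a)** If $\alpha<\infty$ is attained by a cycle of length $\ell$, then
$$\ell\lfloor n/\ell\rfloor\,\alpha\le\Delta_n\le n\alpha .$$
Thus $\Delta_n=n\alpha$ whenever $\ell\mid n$, and $\Delta_n/n\to\alpha$. If $\alpha=\infty$, then $\Delta_n=\infty$ for $n\ge m$.

**(b)** Discarding atypical words does not remove the loss. Let $W$ be positive and not balanced, and let $\mu$ be a strictly positive distribution on $A$. There is $\delta>0$ such that the following holds for all large $n$. For every $S\subseteq A^n$ with $\mu^n(S)\ge e^{-\delta n}$ and every metric $d$ on $S$, some $x,y,z\in S$ satisfy
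$$d(x,y)\le d(x,z),\qquad W^n(x|z)\ge e^{\delta n}\,W^n(x|y).$$

Our third theorem concerns the problem, raised in [Q] and [CR], of describing the metrics matched to the BAC. Let $W(1|0)=p$ and $W(0|1)=q$, with $0<p<q$ and $p+q<1$. Following [QCRF, CR], put
$$\gamma=\frac{\log((1-q)/p)}{\log((1-p)/q)}>1 .$$
Every $\gamma>1$ occurs: take $p=1/(2^{\gamma+1}-1)$ and $q=(2^\gamma-1)p$.

A pair of binary words has *profile* $(a,b)$ if the words have $a$ common zeros and $b$ common ones. Its Hamming distance is $h=n-a-b$, and we put $\sigma=a+\gamma b$. The symmetric discrepancy of [CR] is $n-\sigma$. Since $c(x,y)$ is a fixed positive multiple of $\sigma(x,x)-\sigma(x,y)$, a metric is matched exactly when
$$d(x,y)\le d(x,z)\iff\sigma(x,y)\ge\sigma(x,z).\tag{1}$$

Condition (1) only compares pairs that share a word. We ask how much it forces about arbitrary pairs.

Fix an integer $H\ge8\gamma/(\gamma-1)$, and call a pair *admissible* if $H\le h\le n/2$. For $n\ge2H$ define
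$$R_n=\max\{\sigma(P)-\sigma(P'):\ P,P'\text{ admissible},\ d(P)\ge d(P')\text{ for some matched }d\}.$$
Thus all matched metrics order two admissible pairs in the same way once their $\sigma$-values differ by more than $R_n$.

For irrational $\gamma$, let $1=r_0\le r_1<r_2<\cdots$ be the denominators of its continued fraction convergents. Let $Q(t)$ be the largest of them that is at most $t$, and put
$$B(n)=\int_1^n\frac{dt}{t\,Q(t)} .$$
Then $B(n)\le\log n$ and $B(n)=o(\log n)$. Also $B(\infty)=\sum_k r_k^{-1}\log(r_{k+1}/r_k)$. Since $r_k$ grows at least exponentially, this is finite exactly when $\sum_k r_k^{-1}\log r_{k+1}<\infty$, which is the definition of a *Brjuno number*. Almost every real number is Brjuno, but the non-Brjuno irrationals are dense.

**Theorem 3 (rigidity for the BAC).** If $\gamma$ is rational, then $R_n$ is bounded. If $\gamma$ is irrational, there is $C=C(\gamma,H)$ such that
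$$\frac{B(n)}{4\gamma}-C\le R_n\le C\,(1+B(n)).$$
Hence $R_n=o(\log n)$ always, and $R_n$ is bounded if and only if $\gamma$ is rational or a Brjuno number.

The values of $\sigma$ on admissible pairs span a range of order $n$, so very little freedom remains. The theorem concerns orderings. It does not give generators for the cone of matched metrics, which [Q] also suggests seeking.

Finally, [Q] defines the *order of metrizability* of $W$. It is the supremum of those $n$ for which some metric on $A$ has additive extensions strongly matched to $W,\dots,W^n$. That paper asks for the order of the BAC channels.

**Proposition 4.** If $W$ has order at least $2$, then $c$ is a finite metric on $A$, and the order is infinite. In particular, for $p\ne q$, $pq>0$ and $p+q<1$, every block extension of the BAC has order exactly $1$.

Infinite order is the case studied in [S]. The point here is that order $2$ already implies it.

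## 3. Three lemmas

The first lemma is the squeezing device of [FW].

**Lemma 5.** Let $D$ be a symmetric real function on pairs of distinct points of a finite set. For large $K$, setting $d(x,y)=K+D(x,y)$ for $x\neq y$ and $d(x,x)=0$ gives a metric.

*Proof.* For large $K$, all off-diagonal values are positive and within a factor $2$ of one another. ∎

The next lemma turns any imbalance into a decision chain in the sense of [FW].

**Lemma 6.** If $\Gamma$ has length $\ell\le n$ and $F(\Gamma)<\infty$, then
$$\Delta_n\ge\lfloor n/\ell\rfloor\,\bigl(\bar F(\Gamma)-F(\Gamma)\bigr).$$

*Proof.* Let $k=\lfloor n/\ell\rfloor$. For $j$ modulo $\ell$, let $X_j$ consist of $k$ copies of $(a_j,a_{j+1},\dots,a_{j+\ell-1})$, followed by padding that does not depend on $j$. For every $j$,
$$c(X_j,X_{j+1})=kF(\Gamma),\qquad c(X_j,X_{j-1})=k\bar F(\Gamma).$$
Given a metric $d$, choose $j$ maximizing $d(X_j,X_{j+1})$. By symmetry of $d$, we have $d(X_j,X_{j-1})\le d(X_j,X_{j+1})$. This gives the bound on $\Delta(d)$. ∎

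**Lemma 7.** If $\alpha<\infty$, there is a metric $d$ on $A^n$ with $\Delta(d)\le n\alpha$. If $\alpha=0$, it can be chosen matched. If $\alpha=0$ and $W$ has symmetric support, then $W$ is reversible.

*Proof.* Draw an arc $a\to b$ when $c(a,b)<\infty$, and call it *two-way* if also $b\to a$.

*Two-way arcs.* We use the standard shortest-path potential. Give each two-way arc the weight $\alpha+c(a,b)-c(b,a)$. By the definition of $\alpha$, every cycle of such arcs has nonnegative weight. Let $\phi(b)$ be the least weight of a possibly empty walk along two-way arcs that ends at $b$. Then $\phi(b)\le\phi(a)+\alpha+c(a,b)-c(b,a)$. Using this in both directions gives, on two-way arcs,
$$|c(a,b)+\phi(a)-c(b,a)-\phi(b)|\le\alpha.\tag{2}$$
If $\alpha=0$ and the support is symmetric, (2) is reversibility with $\pi(a)$ proportional to $W(a|a)e^{\phi(a)}$.

*One-way arcs.* Let $\nu(a)$ be the number of letters reachable from $a$, including $a$. Suppose that $a\to b$ and that $a$ is reachable from $b$. Then the arc lies on a cycle with $F<\infty$. Since $\alpha<\infty$, also $\bar F<\infty$, so the arc is two-way. Hence $\nu(a)=\nu(b)$ on two-way arcs, and $\nu(a)\ge\nu(b)+1$ on all other arcs.

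Extend $\phi$ and $\nu$ additively to words. If $c(x,y)<\infty$, then $\nu(x)=\nu(y)$ when $c(y,x)<\infty$, and $\nu(x)\ge\nu(y)+1$ otherwise.

*The metric.* Let $J$ be the largest finite value of $|c(x,y)+\phi(x)|$ on $A^n\times A^n$. Put $M=2J+n\alpha+1$ and
$$E(x,y)=c(x,y)+\phi(x)+M\nu(x).$$
Let $D(x,y)$ be the average of the finite values among $E(x,y)$ and $E(y,x)$. If neither is finite, let $D(x,y)$ be a constant larger than all the other values. Then $D$ is symmetric, and (2) gives
$$|D(x,y)-E(x,y)|\le n\alpha/2\quad\text{whenever }c(x,y)<\infty.\tag{3}$$
We also have
$$c(x,z)<\infty=c(x,y)\ \Longrightarrow\ D(x,y)>D(x,z).\tag{4}$$
This is clear if $c(y,x)=\infty$. Otherwise $\nu(y)\ge\nu(x)+1$, and
$$D(x,y)=E(y,x)\ge-J+M\nu(x)+M>J+M\nu(x)+n\alpha\ge D(x,z).$$

Let $d$ come from $D$ by Lemma 5. Suppose that $d(x,y)\le d(x,z)$ and $c(x,z)<\infty$. If $y=x$, there is no loss. Otherwise $z\ne x$, so $D(x,y)\le D(x,z)$. By (4), $c(x,y)$ is finite, and by (3),
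$$c(x,y)-c(x,z)=E(x,y)-E(x,z)\le n\alpha.$$
When $\alpha=0$, (3) also shows that equal finite costs give equal distances. ∎

## 4. Proof of Theorem 2

**(a)** This is Lemmas 6 and 7. For $\alpha=\infty$, note that every cycle has length at most $m$.

**(b)** We use a standard blowing-up argument, based on McDiarmid's inequality [M]. It says that if a function $f$ of $n$ independent variables changes by at most $1$ when one variable changes, then each of the events $f-\mathbb Ef\ge t$ and $f-\mathbb Ef\le-t$ has probability at most $e^{-2t^2/n}$.

Choose a cycle with $\bar F>F$. Put $\tau=\min\mu$ and $\beta=\tau(\bar F-F)/3$. Choose $\delta>0$ with
$$\delta\le\beta,\qquad e^{-\delta}>\max\mu,\qquad 4\sqrt\delta\,\max_{a,b\in A}c(a,b)\le\beta.$$
Define a digraph on $S$ by writing $x\Rightarrow y$ when
$$c(x,y)\le n(\tau F+\beta)\quad\text{and}\quad c(y,x)\ge n(\tau\bar F-\beta).$$

Suppose that it has a directed cycle $(X_j)$. Choose $j$ maximizing $d(X_j,X_{j+1})$. Then $d(X_j,X_{j-1})\le d(X_j,X_{j+1})$, while $c(X_j,X_{j-1})-c(X_j,X_{j+1})\ge n\beta$. This is the required triple.

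Otherwise, order $S$ so that all arcs go forward. For large $n$, each word has probability at most $\mu^n(S)/3$. So $S$ splits into an initial segment $S_1$ and a final segment $S_2$, each of probability at least $e^{-\delta n}/3$.

Let $f_i$ be the Hamming distance to $S_i$. The lower tail bound, applied to the event $f_i=0$, gives $\mathbb Ef_i\le\sqrt{n(\delta n+\log3)/2}$. The upper tail bound then gives $\mu^n(f_i>n\sqrt\delta)\to0$, uniformly in $S$.

Let $T$ be the distribution on $A^2$ that has mass $\tau$ on each $(a_i,a_{i+1})$ of the chosen cycle, has its remaining mass on the diagonal, and has both marginals equal to $\mu$. Draw $(X,Y)$ from $T^n$. With probability tending to $1$, all of the following hold:

- $c(X,Y)\le n(\tau F+\beta/2)$ and $c(Y,X)\ge n(\tau\bar F-\beta/2)$;
- $X$ is within Hamming distance $n\sqrt\delta$ of some $x\in S_2$;
- $Y$ is within Hamming distance $n\sqrt\delta$ of some $y\in S_1$.

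Replacing $(X,Y)$ by $(x,y)$ changes either cost by at most $2n\sqrt\delta\max c\le n\beta/2$. So $x\Rightarrow y$ is a backward arc, a contradiction. ∎

## 5. Proofs of Theorem 1 and Proposition 4

**Theorem 1(a).** The implication 1 ⇒ 2 is trivial. Lemma 6 gives 2 ⇒ 3, and Lemma 7 gives 3 ⇒ 1.

**Theorem 1(b).** If $W$ is reversible, set
$$d(x,y)=2-(\min\pi)^n\,\frac{W^n(x|y)}{\prod_i\pi(x_i)}\qquad(x\ne y).$$
This is symmetric, takes values in $[1,2]$, and for fixed $x$ is strictly decreasing in $W^n(x|y)$. With $d(x,x)=0$, it is a strongly matched metric.

Conversely, suppose that strongly matched metrics exist for all $n$. By (a) and Lemma 7, it suffices to show that the support is symmetric. Suppose that $c(a,b)<\infty=c(b,a)$. At length $2$, the received words $bb$, $ab$ and $aa$ force, respectively,
$$d(bb,aa)=d(bb,ab),\qquad d(ab,bb)<d(ab,aa),\qquad d(aa,ab)<d(aa,bb).$$
Together these give $d(aa,bb)<d(aa,bb)$, a contradiction.

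This also shows that the Z-channel has no strongly matched metric at length $2$. The Z-channel theorem of [FW], quoted in [Q], must therefore be read with ties between impossible inputs ignored.

**Theorem 1(c).** Suppose that $W$ has support graph $G$ and $\Delta_n=0$ for some $n\ge g$. Lemma 6, applied to both orientations, gives $F=\bar F$ on every cycle of $G$ of length at most $g$. Now $F-\bar F$ is the linear functional on the cycle space defined by the antisymmetric function $c(a,b)-c(b,a)$. It therefore vanishes on all cycles of $G$. Cycles that use a non-edge have $F=\bar F=\infty$. So $W$ is balanced, and it is reversible by Lemma 7.

For sharpness, let $n=g-1$. We choose two functions.

- Let $\omega$ be an antisymmetric function on the edges of $G$ whose sum is zero around every cycle of length at most $n$, but nonzero around some cycle $\Gamma$ of length $g$. It exists by the definition of $g$. Put $\omega=0$ on all other pairs.
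- Let $s$ be symmetric, with values in $(0,1)$ on the diagonal, in $(2,3)$ on edges, and $\infty$ elsewhere. Choose its finite values, one for each unordered pair, linearly independent over $\mathbb Q$.

Extend both functions additively to words, and put
$$c_\varepsilon(x,y)=s(x,y)-s(x,x)+\varepsilon\,\omega(x,y).$$
For small $\varepsilon>0$, this is positive off the diagonal, and on $A^n$ the inequality $s(x,y)<s(x,z)$ implies $c_\varepsilon(x,y)<c_\varepsilon(x,z)$.

We claim that ties are preserved too. Suppose that $s(x,y)=s(x,z)<\infty$. By linear independence, the unordered pairs $\{x_i,y_i\}$ and $\{x_i,z_i\}$ form the same multiset, loops included. Counting endpoints shows that $y$ and $z$ have the same letter counts. Hence the flow
$$\sum_i[x_i\to y_i]-\sum_i[x_i\to z_i]$$
has zero divergence. It is supported on at most $n$ edges, so it is a linear combination of cycles of length at most $n$. Thus $\omega(x,y)=\omega(x,z)$, which proves the claim.

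It remains to realize these costs by a channel. For large $L$, the matrix $(e^{-Lc_\varepsilon(a,b)})_{a,b\in A}$ is close to the identity. So the system
$$\sum_a w(a)e^{-Lc_\varepsilon(a,b)}=1\qquad(b\in A)$$
has a positive solution $w$. Then $W(a|b)=w(a)e^{-Lc_\varepsilon(a,b)}$ is a reasonable channel with support graph $G$ and cost $Lc_\varepsilon$.

Apply Lemma 5 to $s$ on $A^n$, with $\infty$ replaced by a large constant. This gives a metric strongly matched to $W^{g-1}$. On the other hand, $F(\Gamma)\ne\bar F(\Gamma)$, so $\Delta_g>0$ by Lemma 6. ∎

**Proposition 4.** Let $d$ be a metric on $A$ whose additive extension is strongly matched to $W^2$, and let $a\ne b$.

- Since $d(aa,ab)<d(aa,bb)$, we have $c(a,b)<2c(a,b)$. So $c$ is finite.
- Since $d(ab,bb)=d(ab,aa)$, we have $c(a,b)=c(b,a)$.
- For any letter $e$, the triangle inequality gives $d(ab,eb)\le d(ab,be)$. So $c(a,e)\le c(a,b)+c(b,e)$.

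Thus $c$ is a metric on $A$, and its additive extensions are strongly matched at every length.

A block extension of the BAC with $p\ne q$ has an asymmetric cost, because $p(1-p)\ne q(1-q)$. Its order is therefore less than $2$. It is at least $1$ by Theorem 1(b). ∎

## 6. Proof of Theorem 3

Implied constants depend only on $\gamma$ and $H$, and we may assume that $n$ is large. For real $t$, write $\langle t\rangle=t-\lfloor t\rfloor$. We use one standard fact about continued fractions [Kh]: the convergents $v_k/r_k$ of an irrational $\gamma$ are in lowest terms and satisfy
$$|\gamma-v_k/r_k|<\frac1{r_kr_{k+1}}.\tag{5}$$

### 6.1 Upper bound

A *move* replaces a pair of words by a pair that shares a word with it. The two words of a pair may coincide. The move is *upward* if $\sigma$ does not decrease, and *downward* if $\sigma$ does not increase. By (1), a matched distance does not increase along upward moves and does not decrease along downward moves.

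**Lemma 8.** Every admissible pair can be taken to a pair containing $1^n$ by upward moves, and also by downward moves, with total change in $\sigma$ at most $L_n$. Here $L_n=O(1+B(n))$ for irrational $\gamma$, and $L_n=O(1)$ for rational $\gamma$.

*Proof.* A word with $k$ zeros belongs to a pair of each integer profile in $[0,k]\times[0,n-k]$. In a pair with profile $(a,b)$ and Hamming distance $h$, one of the two words has at least $b+\lceil h/2\rceil$ ones. So one move reaches any integer profile $(a',b')$ with
$$0\le a'\le a,\qquad 0\le b'\le b+\lceil h/2\rceil.\tag{6}$$
Below, $a,b,h$ always refer to the current pair.

*Stage 1.* While $a\ge\gamma h/2$, choose an integer $t\in[h/4,h/2]$ and move to
$$(a-\lfloor\gamma t\rfloor,\ b+t)\ \text{ (upward)},\qquad (a-\lceil\gamma t\rceil,\ b+t)\ \text{ (downward)}.$$
These moves are allowed by (6). They change $\sigma$ by $\langle\gamma t\rangle$ and $-\langle-\gamma t\rangle$, respectively. Since $h\ge H$, the new Hamming distance is at least
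$$h+(\gamma-1)h/4-1\ge\lambda h,\qquad\text{where }\lambda=1+(\gamma-1)/8.$$
So the stage ends, and at step $i=0,1,\dots$ we have $4\lambda^i\le h\le n$.

There are at least $\lfloor h/4\rfloor$ consecutive choices for $t$. If $\gamma$ is rational with denominator $r$, choose $t$ divisible by $r$ whenever $h\ge4r$. Only boundedly many steps then change $\sigma$, each by less than $1$.

If $\gamma$ is irrational, let $r=Q(h/4)$ and take $r$ consecutive choices of $t$. By (5), the points $\gamma t$ modulo $1$ arise from $r$ equally spaced points by displacements smaller than $1/r$, all in the same direction. They therefore meet every closed arc of length $2/r$. So for either direction we can choose $t$ to make the change in $\sigma$ at most $2/r$. Since $Q$ is nondecreasing, the total change in this stage is at most
$$\sum_{i\ge0:\ \lambda^i\le n}\frac2{Q(\lambda^i)}\le2+\frac{2B(n)}{\log\lambda}.$$

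*Stage 2.* Now $a<\gamma h/2$. By (6), we may move to $(0,b+\lceil a/\gamma\rceil)$ upward, or to $(0,b+\lfloor a/\gamma\rfloor)$ downward. This changes $\sigma$ by less than $\gamma$.

Call the new profile $(0,b)$. The original pair was admissible, so it had $\sigma\ge n/2$. Hence
$$b\ge n/(2\gamma)-O(\log n).$$

*Stage 3.* The two words now have no common zero. So one of them, $x$, has $k\le n/2$ zeros. In the upward case put
$$a'=\Big\lfloor\frac{\gamma k}{1+\gamma}\Big\rfloor,\qquad b'=b-\Big\lfloor\frac{a'}\gamma\Big\rfloor .$$
In the downward case replace both floors by ceilings. In both cases $0\le a'\le k$, and for large $n$,
$$b\ge b'\ge b-\frac n{2(1+\gamma)}-2\ge0.$$
So we may move to a pair $\{x,z\}$ with profile $(a',b')$. This changes $\sigma$ in the required direction by less than $\gamma$.

The word $z$ has $b'+k-a'$ ones. A final move to $\{z,1^n\}$ therefore changes $\sigma$ by $\gamma k-(1+\gamma)a'$. This has the required sign and absolute value less than $1+\gamma$. ∎

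Now let $P,P'$ be admissible with $\sigma(P)-\sigma(P')>2L_n$. Move $P$ downward to $U$, and $P'$ upward to $U'$, where both $U$ and $U'$ contain $1^n$. Then $\sigma(U)>\sigma(U')$. By (1), every matched metric satisfies
$$d(P)\le d(U)<d(U')\le d(P').$$
Hence $R_n\le2L_n$.

### 6.2 Lower bound

Let $\gamma$ be irrational. We perturb $\sigma$ by a slowly varying function of the Hamming distance. For a sign $\eta\in\{+1,-1\}$ and real $s,h\ge1$, define
$$e_\eta(s)=\min_{t\in\mathbb Z,\ 1\le t\le s}\langle-\eta\gamma t\rangle,\qquad \psi_\eta(h)=\frac1\gamma\int_1^h e_\eta(s)\,\frac{ds}s .$$
The function $e_\eta$ is nonincreasing, with values in $(0,1)$. For a pair at Hamming distance $h\ge1$, put
$$\sigma_\eta=\sigma+\eta\,\psi_\eta(h).$$
Let $d_\eta$ be a metric obtained from $-\sigma_\eta$ by Lemma 5.

**Lemma 9.** Both metrics $d_\eta$ are matched.

*Proof.* Let $y,z\ne x$. Let $h,h'$ be their Hamming distances from $x$, and put $\theta=\sigma(x,y)-\sigma(x,z)$. If $\theta=0$, the two profiles agree because $\gamma$ is irrational, so the values of $\sigma_\eta$ agree.

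Suppose that $\theta>0$. We must show that
$$\eta\,\bigl(\psi_\eta(h')-\psi_\eta(h)\bigr)<\theta.\tag{7}$$
Let $j$ count the positions where $x$ is $1$ and $y$ is $0$, and define $j'$ in the same way for $z$. Then $0\le j\le h$ and $0\le j'\le h'$. Since $\sigma(x,x)-\sigma(x,y)=h+(\gamma-1)j$, we have
$$h'+(\gamma-1)j'=h+(\gamma-1)j+\theta.\tag{8}$$
In particular, $\theta\equiv\gamma(j'-j)\pmod1$. As $\psi_\eta$ is increasing, only two cases need attention.

*Case $\eta=+1$ and $h'>h$.* By (8), $h'/h\le\gamma+\theta$. So the left side of (7) is at most
$$e_{+1}(h)\,\frac{\log(\gamma+\theta)}\gamma<e_{+1}(h)\,\frac{\gamma+\theta-1}\gamma .$$
If $\theta\ge1$, the last expression is at most $\theta$. If $\theta<1$, it is at most $e_{+1}(h)$. In that case (8) gives $(\gamma-1)(j-j')=h'-h-\theta>0$. So $t=j-j'$ lies in $[1,h]$, and $\theta=\langle-\gamma t\rangle\ge e_{+1}(h)$. This proves (7).

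*Case $\eta=-1$ and $h>h'$.* By (8), $h\le\gamma h'$, and $t=j'-j$ lies in $[1,h']$. Thus $\theta\ge\langle\gamma t\rangle\ge e_{-1}(h')$. The left side of (7) is at most $e_{-1}(h')(\log\gamma)/\gamma$, which is less than $\theta$. ∎

We next show that one of the two perturbations is large. Given $s\ge1$, take the last convergent with denominator at most $2s$. Its denominator is $r=Q(2s)$. By (5), for integers $1\le t\le s$, the number $\gamma t$ differs from a multiple of $1/r$ by a nonzero amount of fixed sign and of size less than $1/(2r)$. Therefore
$$e_{+1}(s)+e_{-1}(s)\ge\frac1{2Q(2s)}.$$
Integrating gives
$$\psi_{+1}(h)+\psi_{-1}(h)\ge\frac{B(2h)-B(2)}{2\gamma}.$$

Let $N=\lfloor(\gamma-1)n/(2\gamma)\rfloor$. For large $n$ we have $H\le N\le n/2$ and $B(2N)\ge B(n)-O(1)$. So for one of the two signs $\eta$,
$$\Psi:=\psi_\eta(N)-\psi_\eta(H)\ge\frac{B(n)}{4\gamma}-O(1).$$
Also $0\le\Psi\le\log n$.

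Let $P$ have profile $(n-H,0)$, so that $\sigma(P)=n-H$. On pairs at Hamming distance $N$, the values of $\sigma$ form a progression with step $\gamma-1$, running from $n-N$ to $\gamma(n-N)\ge(\gamma+1)n/2$. For large $n$, there is therefore such a pair $P'$ with
$$\Psi-\gamma\le\eta\,\bigl(\sigma(P)-\sigma(P')\bigr)\le\Psi.$$
Both pairs are admissible, and
$$\eta\,\bigl(\sigma_\eta(P)-\sigma_\eta(P')\bigr)=\eta\,\bigl(\sigma(P)-\sigma(P')\bigr)-\Psi\le0.$$
If $\eta=+1$, then $d_\eta(P)\ge d_\eta(P')$ while $\sigma(P)-\sigma(P')\ge\Psi-\gamma$. If $\eta=-1$, the same holds with $P$ and $P'$ exchanged. In both cases
$$R_n\ge\Psi-\gamma\ge\frac{B(n)}{4\gamma}-O(1).$$
This completes the proof of Theorem 3. ∎

**Remark.** Some lower cutoff on the Hamming distance is necessary. If $\gamma<2$, then for each received word, inputs at distance $1$ are more likely than all inputs at larger distance. So a matched metric may make all pairs at distance $1$ shorter than all other pairs of distinct words. This reverses gaps in $\sigma$ of order $n$.
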